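\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}{Claim}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\oN}{\overline N}

\begin{document}

\title{A polynomial bound on the chromatic number of $H$-free graphs above the chromatic threshold, for every graph $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A problem of Erd\H{o}s and Simonovits asks for the minimum degree ratio $\delta_\chi(H,r)$ that forces an $H$-free graph to be $r$-colorable. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris determined its limit as $r\to\infty$, the chromatic threshold $\delta_\chi(H)$. Their proof bounds the chromatic number at distance $\eps$ above the threshold by a tower-type function of $1/\eps$. We prove a polynomial bound for every non-bipartite graph $H$: there is $C=C(H)$ such that, for all $n$ and all $0<\eps\le1/2$, every $n$-vertex $H$-free graph with minimum degree at least $(\delta_\chi(H)+\eps)n$ has chromatic number at most $\eps^{-C}$. Thus $\delta_\chi(H,r)\le\delta_\chi(H)+r^{-1/C}$ for large $r$. The proof does not use the regularity lemma. A polynomial rate is best possible whenever $\delta_\chi(H)$ takes the least of its three possible values, and the exponent cannot be bounded in terms of $\chi(H)$.
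\end{abstract}

\noindent{\bf Keywords:} chromatic threshold; chromatic profile; minimum degree condition.

\noindent{\bf Mathematics Subject Classification.} 05C35, 05C15.

\section{Introduction}

A graph is \emph{$H$-free} if it has no subgraph isomorphic to $H$. If $H$ contains a cycle, then $H$-free graphs can have arbitrarily large chromatic number \cite{E59}. Erd\H{o}s and Simonovits \cite{ES} asked how a minimum degree condition changes this. For a graph or a family of graphs $H$, the \emph{chromatic profile} $\delta_\chi(H,r)$ is the infimum of those $\alpha$ for which every sufficiently large $H$-free graph $G$ with minimum degree $\delta(G)\ge\alpha|V(G)|$ is $r$-colorable.

The profile is known for cliques \cite{AES,BT,GL,Nik}. For two colors and odd cycles it is given by the following theorem.

\begin{thm}[Yuan and Peng \cite{YP}]
Let $\mathcal C$ be a family of odd cycles whose longest member is $C_{2k+1}$, and suppose that the shortest odd cycle missing from $\mathcal C$ is $C_{2\ell+1}$ with $\ell<k$. Then
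\[
\delta_\chi(\mathcal C,2)=\max\Big\{\frac1{2(2\ell+1)},\frac2{2k+3}\Big\}.
\]
\end{thm}

Ning, Wang and Xue \cite{NWX} studied $\delta_\chi(H,2)$ for other $3$-chromatic graphs. Yan, Peng and Yuan \cite{YPY} showed that $\delta_\chi(C_{2k+1},r)=1/(2r+2)$ for $k\ge3r+4$, and B\"ottcher, Frankl, Mergoni Cecchelli, Parczyk and Skokan \cite{BFMPS} considered three colors and large odd girth. Much less is known when $H$ is fixed and $r$ grows. For fixed $k\ge2$, results of Ma \cite{Ma} and Thomassen \cite{Tho} give
\begin{equation}\label{eq:TM}
r^{-O(k)}\le\delta_\chi(C_{2k+1},r)\le O_k(1/r).
\end{equation}
A construction in \cite{BSTW} shows that the upper bound has the right order for $C_5$.

The main theorem that applies to all $H$ concerns the limit $\delta_\chi(H)=\lim_{r\to\infty}\delta_\chi(H,r)$, called the \emph{chromatic threshold}. A $3$-chromatic graph is \emph{near-acyclic} if it has an independent set $S$ whose deletion leaves a forest, and no vertex of $S$ has neighbors in both color classes of one component of this forest. Building on work of {\L}uczak and Thomass\'e \cite{LT}, Allen et al.\ proved the following.

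\begin{thm}[Allen, B\"ottcher, Griffiths, Kohayakawa and Morris \cite{ABGKM}]\label{thm:ABGKM}
Let $\chi(H)=q+2\ge3$.

(i) If no deletion of $q$ independent sets from $H$ leaves a forest, then $\delta_\chi(H)=\frac q{q+1}$.

(ii) If some such deletion leaves a forest, but no deletion of $q-1$ independent sets leaves a near-acyclic graph, then $\delta_\chi(H)=\frac{2q-1}{2q+1}$.

(iii) If some deletion of $q-1$ independent sets leaves a near-acyclic graph, then $\delta_\chi(H)=\frac{q-1}q$.
\end{thm}

We refer to \cite{HL} for a survey of later developments. The proof of Theorem \ref{thm:ABGKM} uses Szemer\'edi's regularity lemma, so the number of colors it needs at minimum degree $(\delta_\chi(H)+\eps)n$ is a tower-type function of $1/\eps$. It therefore says very little about $\delta_\chi(H,r)$ for any given $r$. How fast does the profile really approach its limit? Our main result is that the polynomial rate in \eqref{eq:TM} extends to every graph.

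\begin{thm}\label{thm:profile}
For every non-bipartite graph $H$ there is $c>0$ such that, for all large $r$,
\[
\delta_\chi(H)\le\delta_\chi(H,r)\le\delta_\chi(H)+r^{-c}.
\]
\end{thm}

The first inequality holds by definition. We prove the second in a stronger form, with no lower bound on the number of vertices.

\begin{thm}\label{main}
For every non-bipartite graph $H$ there is $C=C(H)$ with the following property. If $0<\eps\le1/2$ and $G$ is an $n$-vertex $H$-free graph with
\[
\delta(G)\ge(\delta_\chi(H)+\eps)n,
\]
then $\chi(G)\le\eps^{-C}$.
\end{thm}

The next theorem shows that a polynomial is the right general form of the bound, and that the rate can be an arbitrarily small or an arbitrarily large power of $1/r$.

\begin{thm}\label{sharp}
Let $q\ge1$.

(i) If $\chi(H)=q+2$ and $\delta_\chi(H)=(q-1)/q$, then $\delta_\chi(H,r)-\delta_\chi(H)=r^{-\Theta_H(1)}$ as $r\to\infty$.

(ii) For every $c>0$ there is a graph $H$ with $\chi(H)=q+2$ such that $\delta_\chi(H,r)\ge\delta_\chi(H)+r^{-c}$ for all large $r$.

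(iii) For all $k,r\ge2$ we have $\delta_\chi(C_{2k+1},r)\le(4k^2/r)^{\lfloor(k+3)/5\rfloor}$.
\end{thm}

\noindent\textbf{Remark.} Our proof uses only the structure of $H$ described in Theorem \ref{thm:ABGKM}, so it also gives a new proof of the upper bounds in that theorem. Theorem \ref{sharp}(iii) and \eqref{eq:TM} show that $\delta_\chi(C_{2k+1},r)=r^{-\Theta(k)}$ when $r$ is large in terms of $k\ge2$.

\medskip
We use the following notation. The uniform probability measure on a finite set, or on a power of that set, is denoted by $\mu$. In a graph $G$ with vertex set $V$, we write $N(v)$ for the neighborhood of $v$, and $\oN(v)=V\setminus N(v)$. For a tuple $Q$ of vertices, $N(Q)$ is their \emph{common} neighborhood; it is $V$ if $Q$ is empty. A \emph{$j$-clique} is an ordered $j$-tuple of pairwise adjacent vertices, and $\kappa_j(S)$ is the measure in $V^j$ of the set of $j$-cliques inside $S\subseteq V$. We write $K_j(m)$ for the complete $j$-partite graph with parts of size $m$, and $\vee$ for the join. A graph is \emph{$D$-degenerate} if each nonempty subgraph has a vertex of degree at most $D$. Such a graph has chromatic number at most $D+1$, and a union of $m$ such graphs is $2mD$-degenerate. Every tree $T$ has at least two vertices and comes with its color classes $T^0,T^1$, which its copies inherit. Given sets $A_x$ indexed by vertices, we put $A(X)=\bigcap_{x\in X}A_x$.

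\section{Proof of Theorem \ref{main}}

We need three known results.

\begin{thm}[Erd\H{o}s \cite{E64}]\label{box}
For all $s,m\ge1$ there is $C$ such that the following holds. If $0<\gamma\le1/2$, $|V|\ge\gamma^{-C}$ and $\mathcal F\subseteq V^s$ has $\mu(\mathcal F)\ge\gamma$, then $\mathcal F$ contains a product $W_1\times\dots\times W_s$ of $m$-element sets.
\end{thm}

By starting with a larger $m$, we may take the $W_i$ to be disjoint from each other and from any given set of bounded size.

\begin{lem}[Sauer--Shelah lemma \cite{Sauer}]\label{sauer}
If $\Sigma\subseteq\{0,1\}^\ell$ and $|\Sigma|>\sum_{i<h}\binom\ell i$, then there is an $h$-element set $I\subseteq[\ell]$ such that every element of $\{0,1\}^I$ extends to an element of $\Sigma$.
\end{lem}

\begin{lem}[Symmetrization and contraction {\cite[Lemmas 26.2 and 26.9]{SB}}]\label{rad}
Let $Q_1,\dots,Q_m$ be independent uniform elements of a finite set, and let $\xi_1,\dots,\xi_m$ be uniform signs, independent of each other and of the $Q_i$. Let $f$ range over a finite family of real functions on this set, and let $\psi:\mathbb R\to\mathbb R$ be $\Lambda$-Lipschitz. Then
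\[
\E\max_f\Big(\frac1m\sum_i\psi(f(Q_i))-\E\psi(f(Q_1))\Big)\le2\Lambda\,\E\max_f\frac1m\sum_i\xi_if(Q_i).
\]
\end{lem}

Our first lemma passes from edges to trees at polynomial cost.

\begin{lem}\label{tree}
Let $T$ be a tree with $t$ vertices, let $0<\eta\le1$, and put $\rho=(\eta/8)^t$. Let $J$ be a graph, and let $L_x,R_x$ $(x\in V(J))$ be subsets of a finite set $\Omega$ such that $\mu(L_x\cap R_y)\ge\eta$ for every ordered pair $(x,y)$ of adjacent vertices. If $J$ is not $(t^2/\rho)$-degenerate, then some copy $T_*$ of $T$ in $J$ satisfies $\mu(L(T_*^0)\cap R(T_*^1))\ge\rho$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{tree}]
We may assume that $\delta(J)>t^2/\rho$. Let $\vec E$ be the set of ordered adjacent pairs, and let $\vec E_\omega=\{(x,y)\in\vec E:\omega\in L_x\cap R_y\}$. The points $\omega$ with $|\vec E_\omega|\ge\eta|\vec E|/2$ have measure at least $\eta/2$. Fix one. As long as some vertex $x$ is the first entry of at least one but fewer than $\eta d(x)/8$ remaining pairs of $\vec E_\omega$, delete those pairs, and do the same for second entries. At most $\eta|\vec E|/4$ pairs are deleted, so at least $\eta|\vec E|/4$ survive.

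Choose a random homomorphism $\phi:T\to J$ as follows. Map a fixed edge, directed from $T^0$ to $T^1$, to a uniform element of $\vec E$. Then add the other vertices one by one, each time using a uniform neighbor of the image of the parent. With probability at least $(\eta/4)(\eta/8)^{t-2}$, all edges of $T$, directed from $T^0$ to $T^1$, go to surviving pairs. Averaging over $\omega$ gives
\[
\E\,\mu\big(L(\phi(T^0))\cap R(\phi(T^1))\big)\ge8\rho .
\]
The probability that $\phi$ is not injective is at most $t^2/\delta(J)<\rho$, and the lemma follows.
\end{proof}

Suppose that each vertex $x$ of a graph carries a set $A_x\subseteq\Omega$. The \emph{cells} of vertex-disjoint copies $T_1,\dots,T_\ell$ of $T$ are the $2^\ell$ sets
\[
A(T_1^{\sigma_1}\cup\dots\cup T_\ell^{\sigma_\ell}),\qquad\sigma\in\{0,1\}^\ell .
\]
The copies are \emph{$\gamma$-shattered} if every cell has measure at least $\gamma$. This notion comes from the paired VC-dimension of {\L}uczak and Thomass\'e \cite{LT} and its extension in \cite{ABGKM}. In place of their density increment we use a greedy covering, similar to the construction of weak nets in \cite{ABFK}, followed by a packing of neighborhoods as in \cite{Tho}.

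\begin{prop}\label{shatter}
For every tree $T$ and every $\ell\ge1$ there is $C\ge1$ such that the following holds. Let $0<\delta\le1/2$, let $J$ be a graph, and let $A_x$ $(x\in V(J))$ be subsets of a finite set $\Omega$ with $\mu(A_x)\ge\delta$. Suppose that no $\ell$ copies of $T$ in $J$ are $\delta^C$-shattered. Then

(i) $\chi(J)\le\delta^{-C}$;

(ii) there is a family $\mathcal S$ of at most $\delta^{-C}$ subsets of $\Omega$ such that the edges $xy$ satisfying
\[
|\mu(A_x\cap S)-\mu(A_y\cap S)|\le\delta^C\quad\text{for all }S\in\mathcal S
\]
form a $\delta^{-C}$-degenerate graph.
\end{prop}

\begin{proof}[Proof of Proposition \ref{shatter}]
Let $t=|V(T)|$. For a list $P=(S_1,\dots,S_k)$ of subsets of $\Omega$, define
\[
w_P(x)=\prod_{i=1}^k\mu(A_x\cap S_i),\qquad X(P,\theta)=\{x\in V(J):w_P(x)\ge\theta\}.
\]
For a sequence $\mathbf T$ of disjoint copies of $T$, let $P(\mathbf T)$ be the list of its cells. The empty sequence has the single cell $\Omega$, so $V(J)=X(P(\emptyset),\delta)$.

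\begin{claim}\label{split}
Let $\mathbf T$ consist of $j<\ell$ copies, let $0<\theta\le1/2$, and put $\eta=\theta^4/32$ and $\rho=(\eta/8)^t$. Then $X(P(\mathbf T),\theta)$ is covered by

(a) at most $1/\rho$ sets $X(P(\mathbf T,T_*),\eta\rho/2)$, where $T_*$ is a copy of $T$ disjoint from $\mathbf T$, and

(b) at most $2/\theta$ sets $X(P,\theta^2/2)$, where $P$ has length $2^j$ and $J[X(P,\theta^2/4)]$ is $(t^2/\rho+t\ell)$-degenerate.
\end{claim}

\begin{proof}[Proof of Claim \ref{split}]
Write $P(\mathbf T)=(S_1,\dots,S_k)$ and $B_x=\prod_i(A_x\cap S_i)\subseteq\Omega^k$. Let $J'$ be obtained from $J$ by deleting the vertices of $\mathbf T$. We build a symmetric set $F\subseteq\Omega^k\times\Omega^k$, starting with $F=\emptyset$. While some copy $T_*$ of $T$ in $J'$ satisfies
\[
\mu\big((B(T_*^0)\times B(T_*^1))\setminus F\big)\ge\rho,
\]
add this rectangle and its transpose to $F$. The process stops after at most $1/\rho$ steps. Apply Lemma \ref{tree} with $L_x=(B_x\times\Omega^k)\setminus F$ and $R_x=\Omega^k\times B_x$. It shows that the edges $xy$ of $J'$ with
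\begin{equation}\label{eq:uncovered}
\mu((B_x\times B_y)\setminus F)\ge\eta
\end{equation}
form a $(t^2/\rho)$-degenerate graph.

If $\mu((B_x\times B_x)\cap F)\ge\eta$, then one of the chosen copies $T_*$ satisfies
\[
w_{P(\mathbf T,T_*)}(x)=\mu(B_x\cap B(T_*^0))\,\mu(B_x\cap B(T_*^1))\ge\eta\rho/2 .
\]
Such vertices $x$ are covered as in (a).

Let $Y$ consist of the other vertices of $X(P(\mathbf T),\theta)$. Choose a maximal $Y_0\subseteq Y$ such that $\mu(B_z\cap B_{z'})<\theta^2/2$ for distinct $z,z'\in Y_0$. Put $s=\sum_{z\in Y_0}\mu(B_z)\ge\theta|Y_0|$. By the Cauchy--Schwarz inequality, $s^2\le s+|Y_0|^2\theta^2/2\le s+s^2/2$. Hence $|Y_0|\le2/\theta$.

For $z\in Y_0$ let $P_z=(S_i\cap A_z)_{i\le k}$, so that $w_{P_z}(x)=\mu(B_x\cap B_z)$. By maximality, the sets $X(P_z,\theta^2/2)$ cover $Y$. If $x,y\in X(P_z,\theta^2/4)$, then $(B_x\cap B_z)\times(B_y\cap B_z)$ has measure at least $2\eta$. It lies in $B_z\times B_z$, which meets $F$ in measure less than $\eta$. So \eqref{eq:uncovered} holds. Restoring the at most $t\ell$ vertices of $\mathbf T$ gives the degeneracy in (b).
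\end{proof}

Apply Claim \ref{split} to $X(P(\emptyset),\delta)$, then to every resulting set of type (a), and so on for $\ell$ rounds. All thresholds are at least $\delta^{O(1)}$, where the implied constants depend only on $T$ and $\ell$. A vertex in a set of type (a) from the last round would show that $\ell$ copies are $\delta^{O(1)}$-shattered. So these sets are empty if $C$ is large.

Thus $V(J)$ is covered by at most $\delta^{-O(1)}$ sets $X(P_i,\theta_i)$, where $P_i$ has length at most $2^\ell$, $\theta_i\ge\delta^{O(1)}$, and $J_i=J[X(P_i,\theta_i/2)]$ is $\delta^{-O(1)}$-degenerate. This proves (i). For (ii), let $\mathcal S$ consist of all entries of the lists $P_i$. If $xy$ is an edge as in (ii) and $x\in X(P_i,\theta_i)$, then $w_{P_i}(y)\ge\theta_i-2^\ell\delta^C\ge\theta_i/2$ for large $C$. So all these edges lie in $\bigcup_iJ_i$, which is $\delta^{-O(1)}$-degenerate.
\end{proof}

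\medskip
\noindent\emph{\textbf{Proof of Theorem \ref{main}.}}
Let $\chi(H)=q+2$, $h=|V(H)|$ and $V=V(G)$. From now on, implied constants depend only on $H$. Since $\eps\le1/2$, constant factors can be absorbed into powers of $\eps$. As $\chi(G)\le n$, we may assume that $n\ge\eps^{-C_0}$ for a large constant $C_0=C_0(H)$. We choose $C_0$ last, so that Theorem \ref{box} applies to each of the sets of measure at least $\eps^{O(1)}$ that arise below.

Put $a=1-\delta_\chi(H)$. Then
\begin{equation}\label{eq:deg}
\mu(\oN(v))\le a-\eps\quad\text{for all }v\in V .
\end{equation}
Choosing vertices one at a time, we see that for $S\subseteq V$ and $j\ge1$,
\begin{equation}\label{eq:greedy}
\mu(S)\ge(j-1)a+\eps\quad\Longrightarrow\quad\kappa_j(S)\ge\eps^j .
\end{equation}
We follow the three cases of Theorem \ref{thm:ABGKM}.

\medskip
\textbf{Case (i).} Here $a=1/(q+1)$. By \eqref{eq:greedy}, $\kappa_{q+1}(N(x))\ge\eps^{q+1}$ for all $x$, so $\kappa_{q+2}(V)\ge\eps^{q+1}$. Theorem \ref{box} gives a copy of $K_{q+2}(h)\supseteq H$, a contradiction.

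\medskip
In the other two cases, fix a tree $T$ that contains the forest in the description of $H$, and let $t=|V(T)|$. Then $H\subseteq T\vee K_q(h)$. Call an edge $xy$ \emph{$\gamma$-heavy} if $\kappa_q(N(x)\cap N(y))\ge\gamma$. The next claim is a quantitative form of a lemma from \cite{ABGKM}.

\begin{claim}\label{heavy}
If $\gamma\ge\eps^{O(1)}$, then the $\gamma$-heavy edges form an $\eps^{-O(1)}$-degenerate graph.
\end{claim}

\begin{proof}[Proof of Claim \ref{heavy}]
Otherwise, apply Lemma \ref{tree} with $L_x=R_x$ equal to the set of $q$-cliques in $N(x)$. We obtain a copy of $T$ whose common neighborhood $S$ has $\kappa_q(S)\ge(\gamma/8)^t$. By Theorem \ref{box}, $G$ contains $T\vee K_q(h)$, a contradiction.
\end{proof}

\textbf{Case (ii).} Here $a=2/(2q+1)$, that is, $(q+1/2)a=1$. Let $\gamma=\eps^{q+1}/4$. Fewer than $m_0=\lceil2h/\gamma\rceil$ vertices $x$ satisfy $\kappa_{q+1}(N(x))\ge\gamma$. Indeed, given $m_0$ of them, the $(q+1)$-cliques that lie in at least $h$ of their neighborhoods have measure at least $\gamma/2$. Then some $h$ of these vertices have a common neighborhood $S$ with $\kappa_{q+1}(S)\ge\gamma/(2m_0^h)$, and Theorem \ref{box} gives $K_{q+2}(h)$.

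It remains to color the set $X$ of the other vertices. We use a sampling argument in the spirit of the dense neighborhood lemma of Bourneuf, Charbit and Thomass\'e \cite{BCT}. For $x\in X$ and $Q\in V^q$, let $f_x(Q)=\mu(N(x)\cap N(Q))$. We have $\kappa_q(N(x))\ge\eps^q$ and $\kappa_{q+1}(N(x))<\gamma$. So by Markov's inequality, $f_x(Q)\le\eps/2$ for a set of $Q$ of measure at least $\eps^q/2$.

Let $\psi$ be $0$ on $(-\infty,\eps/2]$, $1$ on $[\eps,\infty)$, and linear in between. Then $\E\psi(f_x(Q))\le1-\eps^q/2$ for $x\in X$. In the notation of Lemma \ref{rad},
\[
\E\max_{x\in X}\frac1m\sum_i\xi_if_x(Q_i)\le\frac1n\sum_{u\in V}\E\Big|\frac1m\sum_i\xi_i\mathbf 1_{\{u\in N(Q_i)\}}\Big|\le\frac1{\sqrt m}.
\]
Take $m=\lceil65\eps^{-2q-2}\rceil$, so that $4/(\eps\sqrt m)<\eps^q/2$. By Lemma \ref{rad} there are $Q_1,\dots,Q_m$ with $\frac1m\sum_i\psi(f_x(Q_i))<1$ for all $x\in X$. Hence the sets $X_i=\{x\in X:f_x(Q_i)<\eps\}$ cover $X$.

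By \eqref{eq:deg}, $\mu(N(Q_i))\ge a/2+\eps$. So any $x,y\in X_i$ satisfy $\mu(\oN(x)\cap\oN(y))\ge a/2-\eps$, and therefore
\[
\mu(N(x)\cap N(y))\ge1-2(a-\eps)+a/2-\eps=(q-1)a+\eps .
\]
By \eqref{eq:greedy}, all edges inside $X_i$ are $\eps^q$-heavy. Claim \ref{heavy} finishes this case.

\medskip
\textbf{Case (iii).} Here $a=1/q$. As in \cite{LT,ABGKM}, we use Zykov-type graphs. Let $Z(T,\ell,s)$ consist of disjoint copies $T_1,\dots,T_\ell$ of $T$ and, for each $\sigma\in\{0,1\}^\ell$, a set $S_\sigma$ of $s$ new vertices completely joined to $T_1^{\sigma_1}\cup\dots\cup T_\ell^{\sigma_\ell}$. Placing the $i$th component of the forest in $T_i$ shows that
\begin{equation}\label{eq:zykov}
H\subseteq Z(T,h,h)\vee K_{q-1}(h).
\end{equation}

If $q=1$, apply Proposition \ref{shatter}(i) with $A_x=N(x)$, $\delta=\eps$ and $\ell=h$. Shattered copies would have cells large enough to give $Z(T,h,h)$. So $\chi(G)\le\eps^{-O(1)}$.

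Now let $q\ge2$. This is the main part of the proof. The shattered trees must share a copy of $K_{q-1}(h)$ in their neighborhoods, but an edge may be joined to only an $\eps^{O(1)}$ fraction of these copies. A direct pigeonhole argument would need the number of trees to grow with $1/\eps$, and the bound would no longer be polynomial. We therefore split the vertices into two types. For the first we use Proposition \ref{shatter} only with constant $\delta$. For the second we find a nearly complete multipartite subgraph; compare the stability results in \cite{KLSWWX}.

Let $\alpha=1/(16q^2)$ and $\beta=\alpha^{q-1}/2$. Fix $\ell$ with $\sum_{i<h}\binom\ell i<\beta2^\ell$, and put
\[
\tau=\frac{\beta}{8q^3\ell t},\qquad c=\frac{\tau^2}{4q^q}.
\]
These constants do not depend on $\eps$. A vertex $x$ is \emph{tight} if $\kappa_q(N(x))\le c$, and \emph{loose} otherwise. An edge is \emph{loose} if both ends are loose and it is not $(c/2)$-heavy. A \emph{block} is a labeled copy of $K_{q-1}(h)$ in $G$, regarded as an element of $V^{(q-1)h}$.

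\begin{claim}\label{blocks}
There are $b=b(H)\in(0,1/4]$ and $\gamma\ge\eps^{O(1)}$ such that, for every loose edge $xy$, the blocks $K$ inside $N(x)\cap N(y)$ with
\[
\mu\big(N(K)\cap(N(x)\cup N(y))\big)\ge4b
\]
have measure at least $2\gamma$.
\end{claim}

\begin{proof}[Proof of Claim \ref{blocks}]
Since $c<\kappa_q(N(x))\le c/2+q\mu(N(x)\setminus N(y))$, we have $\mu(N(x)\setminus N(y))\ge c/(2q)$. So $U=N(x)\cup N(y)$ has measure at least $1-1/q+c/(2q)$. By \eqref{eq:deg}, every $(q-1)$-tuple $Q$ satisfies $\mu(N(Q)\cap U)\ge c/(2q)$. By \eqref{eq:greedy}, the $(q-1)$-cliques inside $N(x)\cap N(y)$ have measure at least $\eps^{q-1}$.

We duplicate coordinates one at a time. Suppose that a family $\mathcal F$ of tuples has measure $\gamma_0$, and that $\mu(N(K)\cap U)\ge b_0$ for all $K\in\mathcal F$. Fix the entries $K'$ in all coordinates but one, and let $w,w'$ be independent uniform completions of $K'$ to a member of $\mathcal F$. By the Cauchy--Schwarz inequality, $\E\,\mu(N(K',w,w')\cap U)\ge b_0^2$. So $\mu(N(K',w,w')\cap U)\ge b_0^2/2$ with probability at least $b_0^2/2$. By the Cauchy--Schwarz inequality over $K'$, the tuples $(K',w,w')$ with this property have measure at least $\gamma_0^2b_0^2/2$.

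After $(q-1)(h-1)$ such steps, the tuples are homomorphic images of $K_{q-1}(h)$ inside $N(x)\cap N(y)$. Their measure is at least $\eps^{O(1)}$, and $b_0$ is still a constant. The tuples with a repeated entry have measure $O(1/n)$ and can be discarded.
\end{proof}

\begin{claim}\label{loose}
The loose vertices induce a graph with chromatic number at most $\eps^{-O(1)}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{loose}]
For a block $K$, let $J_K$ be the subgraph induced by the vertices $v\in N(K)$ with $\mu(N(v)\cap N(K))\ge b$. Apply Proposition \ref{shatter}(ii) to $J_K$, with $h$ copies of $T$, $A_v=N(v)\cap N(K)\subseteq V$ and $\delta=b$. Its hypothesis holds by \eqref{eq:zykov}. Intersect the resulting sets with $N(K)$, add the set $N(K)$ itself, and call the family $\mathcal S_K$. There are constants $M$ and $0<b'\le b$, depending only on $H$, with the following properties. First, $|\mathcal S_K|\le M$. Second, call $x$ and $y$ \emph{$K$-close} if
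\[
|\mu(N(x)\cap S)-\mu(N(y)\cap S)|\le b'\quad\text{for all }S\in\mathcal S_K ;
\]
then the set $E_K$ of edges of $J_K$ with $K$-close ends forms an $M$-degenerate graph.

We partition $V$ by a form of Maurey's sampling method. For $\mathbf z=((u_1,e_1),\dots,(u_s,e_s))$ in $(V\times\{0,1\})^s$, let $\mathbf z(S)$ be the fraction of indices $i$ with $u_i\in S$ and $e_i=1$. Say that $\mathbf z$ \emph{represents} $x$ if, for all blocks $K$ outside a set of measure at most $\gamma/4$,
\[
|\mathbf z(S)-\mu(N(x)\cap S)|\le b'/4\quad\text{for all }S\in\mathcal S_K .
\]
Choose the $u_i$ independently and uniformly, and let $e_i=1$ exactly when $u_i\in N(x)$. By Hoeffding's inequality, the displayed condition fails for a given $K$ with probability at most $2M\exp(-s(b')^2/8)$. This is at most $\gamma/8$ for some $s=O(\log(1/\eps))$. By Markov's inequality, $x$ then has at least $n^s/2$ representatives among the $(2n)^s$ sequences.

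Take a maximal set of vertices no two of which share a representative, and call them centers. There are at most $2^{s+1}\le\eps^{-O(1)}$ centers. Assign each vertex to a center with which it shares a representative. By the triangle inequality, two vertices assigned to the same center are $K$-close for all $K$ outside a set of measure at most $\gamma$.

Let $xy$ be a loose edge inside one class. Among the blocks in Claim \ref{blocks}, those for which $x$ and $y$ are $K$-close have measure at least $\gamma$. For each of them, one of $N(x),N(y)$ meets $N(K)$ in measure at least $2b$. Since $N(K)\in\mathcal S_K$, the other meets it in measure at least $b$. Hence $xy\in E_K$. Averaging over $K$ shows that any $m$ vertices of one class span at most $Mm/\gamma$ loose edges. So the loose edges in a class form a $(2M/\gamma)$-degenerate graph. All other edges between loose vertices are $(c/2)$-heavy, and Claim \ref{heavy} applies to them.
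\end{proof}

We turn to the tight vertices.

\begin{claim}\label{frames}
The tight vertices can be partitioned into at most $2q^{q-1}$ classes such that, for each class $X$, there are disjoint sets $V_1,\dots,V_{q-1}\subseteq V$ satisfying, for every $i$,
\begin{equation}\label{eq:parts}
\mu(V_i)\ge\frac1q-\tau,\qquad\mu(N(v)\cap V_i)\le\tau\ \ (v\in V_i),\qquad\mu(V_i\setminus N(x))\le\tau\ \ (x\in X).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{frames}]
Let $x$ be tight. For a $(q-1)$-clique $Q=(w_1,\dots,w_{q-1})$ in $N(x)$, put $Y_i=N(x)\cap N(Q-w_i)$. By \eqref{eq:deg}, $\mu(Y_i)\ge1/q$ and $\mu(N(Q))\ge1/q$. Call $Q$ a \emph{frame} of $x$ if
\[
\mu(N(x)\cap N(Q))+\sum_{i=1}^{q-1}\kappa_2(Y_i)\le\tau^2/2 .
\]
Each of the $q$ terms on the left, summed over $Q$ and divided by $n^{q-1}$, is at most $\kappa_q(N(x))\le c$. Also $\kappa_{q-1}(N(x))\ge q^{1-q}$ by \eqref{eq:deg}. So the frames of $x$ have measure at least $q^{1-q}-2qc/\tau^2=q^{1-q}/2$.

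A maximal set of tight vertices no two of which share a frame has at most $2q^{q-1}$ elements. Assign each tight vertex $x$ to an element $z$ of this set with which it shares a frame. The shared frame shows that $\mu(\oN(x)\cap\oN(z))\ge1/q-\tau^2$. Hence $\mu(N(z)\setminus N(x))\le\tau^2$ by \eqref{eq:deg}.

For the class of $z$, fix a frame $Q$ of $z$ and its sets $Y_i\subseteq N(z)$. Let $V_i$ consist of the vertices $v\in Y_i\setminus N(Q)$ with $\mu(N(v)\cap Y_i)\le\tau$. These sets are disjoint, since $Y_i\cap Y_j\subseteq N(Q)$ for $i\ne j$. Finally, $\mu(V_i)\ge1/q-\tau^2/2-\tau/2\ge1/q-\tau$.
\end{proof}

Fix a class $X$ and its sets $V_i$. Note that $\mu(V_i)\ge1/(2q)$. By \eqref{eq:deg} and \eqref{eq:parts}, every vertex $u$ satisfies
\begin{equation}\label{eq:outside}
\mu(\oN(u)\setminus V_i)\le\tau+\mu(N(u)\cap V_i).
\end{equation}
Let $U_i=\{u\in V:\mu(N(u)\cap V_i)\le\alpha\}$ and $U=U_1\cup\dots\cup U_{q-1}$. Split $X$ into
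\[
X'=\{x\in X:\mu(N(x)\setminus U)\ge\eps/2\}\quad\text{and}\quad X''=X\setminus X' .
\]

\begin{claim}\label{Xone}
$\chi(G[X'])\le\eps^{-O(1)}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{Xone}]
Otherwise, Proposition \ref{shatter}(i), with $A_x=N(x)\setminus U$ and $\delta=\eps/2$, gives $\eps^{O(1)}$-shattered copies $T_1,\dots,T_\ell$ of $T$ in $G[X']$. For each $\sigma\in\{0,1\}^\ell$ choose any vertex $u_\sigma$ in the corresponding cell. Let $Q$ be uniform in $V_1\times\dots\times V_{q-1}$. Since $u_\sigma\notin U$, we have $u_\sigma\in N(Q)$ with probability at least $\alpha^{q-1}=2\beta$. So with probability at least $\beta$, this holds for at least $\beta2^\ell$ indices $\sigma$.

By \eqref{eq:parts} and \eqref{eq:outside}, two given entries of $Q$ are non-adjacent with probability at most $4q\tau$. A given entry is non-adjacent to a given vertex of $X$ with probability at most $2q\tau$. Thus $Q$ is a clique completely joined to all the $T_i$, except with probability at most $4q^3\ell t\tau=\beta/2$.

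Both events therefore occur with probability at least $\beta/2$. When they do, Lemma \ref{sauer} gives an $h$-element set $I\subseteq[\ell]$ and, for every $\pi\in\{0,1\}^I$, an extension $\sigma(\pi)$ with $u_{\sigma(\pi)}\in N(Q)$. There are $O(1)$ possibilities for $I$ and the map $\pi\mapsto\sigma(\pi)$. Now let the $u_\sigma$ range over their cells. For one of these possibilities, the resulting tuples $(Q,(u_{\sigma(\pi)})_\pi)$ have measure at least $\eps^{O(1)}$ in $V^{q-1+2^h}$. By Theorem \ref{box}, they contain a product of disjoint $h$-element sets avoiding the trees. Together with the $T_i$ for $i\in I$, these sets form $Z(T,h,h)\vee K_{q-1}(h)$, contrary to \eqref{eq:zykov}.
\end{proof}

\begin{claim}\label{Xtwo}
Every edge inside $X''$ is $\eps(2q)^{-q}$-heavy.
\end{claim}

\begin{proof}[Proof of Claim \ref{Xtwo}]
Let $xy$ be such an edge. We may assume that $U_1$ is the largest of the $U_i$, and we write $\mu(U_1)=1/q+\lambda$. Since $\mu(N(x)\cap U)\ge(q-1)/q+\eps/2$, we have
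\[
0\le\mu(U\setminus N(x))\le(q-1)\lambda-\eps/2 ,
\]
and the same holds for $y$. In particular $\lambda\ge\eps/(2q)$.

Each vertex of $U_1\setminus V_1$ is non-adjacent to at least half of $V_1$. By \eqref{eq:outside}, each vertex of $V_1$ has at most $2\tau n$ non-neighbors outside $V_1$. Double counting gives $\mu(U_1\setminus V_1)\le4\tau\le\alpha$. With \eqref{eq:deg}, this shows that
\[
\lambda\le\mu(N(u)\cap U_1)\le2\alpha\quad\text{for all }u\in U_1 .
\]
At most $2q\lambda n$ vertices of $U_1$ lie outside $N(x)\cap N(y)$. Hence
\[
\kappa_2(U_1\cap N(x)\cap N(y))\ge\frac\lambda q-2\cdot2q\lambda\cdot2\alpha=\frac{\lambda}{2q}\ge\frac{\eps}{(2q)^2}.
\]
Extend each of these $2$-cliques to a $q$-clique in $N(x)\cap N(y)$ by choosing one vertex from each of $V_2,\dots,V_{q-1}$ in turn. By \eqref{eq:parts} and \eqref{eq:outside}, the available vertices at each step have measure at least $1/q-3\tau-2q\alpha\ge1/(2q)$. The claim follows.
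\end{proof}

By Claims \ref{heavy}, \ref{frames}, \ref{Xone} and \ref{Xtwo}, the tight vertices can be colored with $\eps^{-O(1)}$ colors. Claim \ref{loose} does the same for the loose vertices. Theorem \ref{main} is proved. \hfill$\square$

\section{Proof of Theorem \ref{sharp}}

The lower bounds use the following standard join. Let $G'$ have $n'$ vertices and minimum degree $d'$, and let $G=G'\vee K_{q-1}(n'-d')$. Then $G$ has $n=q(n'-d')+d'$ vertices, and
\begin{equation}\label{eq:join}
\frac{\delta(G)}n=1-\frac{n'-d'}n\ge\frac{q-1}q+\frac{d'}{q^2n'} .
\end{equation}
We also need one known result.

\begin{thm}[Sparse incomparability; see Ne\v{s}et\v{r}il and Zhu \cite{NZ}]\label{sparse}
If $\chi(B)>r$, then for every $g$ there is a graph of girth at least $g$ and chromatic number greater than $r$ that has a homomorphism to $B$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
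The upper bound is Theorem \ref{thm:profile}. For the lower bound we attach bipartite graphs as in \cite{Ma,YP}. Let $h=|V(H)|$. By \cite{E59}, for large $r$ there is a graph $G_0$ of girth greater than $h$ with $\chi(G_0)>r$ and at most $r^{O(h)}$ vertices. Identify each vertex of $G_0$ with a vertex of its own copy of $K_{m,m}$, where $m$ is arbitrarily large. The resulting graph $G'$ has $d'/n'\ge r^{-O(h)}$, and its subgraphs on at most $h$ vertices are bipartite. So every $h$-vertex subgraph of the join $G$ is $(q+1)$-colorable, and $G$ is $H$-free. Now apply \eqref{eq:join}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
The construction is of Borsuk--Hajnal type (see \cite{LT}). Fix $0<s<1/20$ with $50s^2<c$. Let $r$ be large, and put
\[
d=\lceil10s^{-4}\ln r\rceil,\qquad\Omega=\{-1,1\}^d,\qquad\delta=r^{-50s^2}/4 .
\]
Let $B$ be the graph on $\Omega$ in which two vectors are adjacent if they agree in at most $s^2d$ coordinates. If $I$ is independent in $B$, then $I$ and $-I$ are at Hamming distance greater than $s^2d$. The bounded differences inequality, applied to the distance from $I$, gives $\mu(I)\le e^{-s^4d/2}$. So $\chi(B)>r$.

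For a vertex $x$ and an edge $xy$ of $B$, let
\[
U_x=\{u\in\Omega:\langle u,x\rangle\ge2s^3d\},\qquad D_{xy}=\{u\in\Omega:|\langle u,x+y\rangle|>s^3d\}.
\]
For large $r$, Stirling's formula and Hoeffding's inequality give
\[
\mu(U_x)\ge e^{-5s^6d}\ge2\delta,\qquad\mu(D_{xy})\le2e^{-s^4d/8}\le2r^{-5/4}\le\delta/r .
\]
Let $B^*$ have as vertices the pairs $(x,A)$ with $A\subseteq U_x$ and $\mu(A)\ge\delta$. Join $(x,A)$ to $(y,A')$ if $xy\in E(B)$ and $A\cup A'$ is disjoint from $D_{xy}$. Along such an edge,
\begin{equation}\label{eq:margin}
\langle u,x\rangle\ge s^3d\ \ (u\in A),\qquad\langle u,x\rangle\le-s^3d\ \ (u\in A').
\end{equation}

\begin{claim}\label{lift}
$\chi(B^*)>r$.
\end{claim}

\begin{proof}[Proof of Claim \ref{lift}]
Consider a coloring with $r$ colors. Each $x\in\Omega$ has a color $i(x)$ such that, for every neighbor $y$ of $x$, some vertex $(x,A)$ of that color has $A\cap D_{xy}=\emptyset$. Otherwise each color $i$ fails for some neighbor $y_i$, and the vertex $(x,U_x\setminus\bigcup_iD_{xy_i})$ can have no color. Since $\chi(B)>r$, some edge $xy$ of $B$ has $i(x)=i(y)$. This gives a monochromatic edge of $B^*$.
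\end{proof}

By Theorem \ref{sparse}, there is a graph $G_0$ of girth at least $5$, with $\chi(G_0)>r$ and a homomorphism to $B^*$. Add independent sets $W=\Omega\times[m]$ and $W'$ with $|W'|=|W|\ge|V(G_0)|$, and join them completely. Join each vertex of $G_0$ with image $(x,A)$ to $A\times[m]$. The resulting graph $G'$ has $d'/n'\ge\delta/3$, and it is triangle-free by \eqref{eq:margin}.

Fix an integer $\ell>s^{-6}$, and let $H_0=Z(P_6,\ell,2)$, where $P_6$ is the path on six vertices. This graph is near-acyclic and does not depend on $r$.

\begin{claim}\label{free}
$G'$ is $H_0$-free.
\end{claim}

\begin{proof}[Proof of Claim \ref{free}]
Suppose that $H_0\subseteq G'$, and consider two classes $T_i^{\sigma_i}$ and $S_\sigma$ that are joined in $H_0$. Since $G'-W$ is $C_4$-free, one of them has at most one vertex outside $W$. It therefore meets $W$, and so the other avoids $W$. The joined pairs form a connected bipartite graph on the classes, which leaves two possibilities.

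In the first, each $T_i^j$ has at most one vertex outside $W$. As $P_6$ has three disjoint edges, $W$ contains an edge, which is false. In the second, all the paths $T_i$ avoid $W$, and hence lie in $G_0$, while every $S_\sigma$ meets $W$. Take an edge of each $T_i$, and let $(x_i,A_i)$ be the image of one of its ends. By \eqref{eq:margin}, for every $\xi\in\{-1,1\}^\ell$ some $u\in\Omega$ satisfies $\xi_i\langle u,x_i\rangle\ge s^3d$ for all $i$. Hence $\|\sum_i\xi_ix_i\|^2\ge\ell^2s^6d$ for every $\xi$. The average of the left side over $\xi$ is $\ell d$, so $\ell\le s^{-6}$, a contradiction.
\end{proof}

Let $H=H_0\vee K_{q-1}$, so that $\delta_\chi(H)=(q-1)/q$. Suppose that the join $G$ contains $H$, with exactly $j$ vertices of the $K_{q-1}$ in $G'$. Then $H_0$ meets at most $j$ of the added independent sets, so its part in $G'$ has chromatic number at least $3-j$. For $j\ge1$ this gives a triangle in $G'$, and for $j=0$ it contradicts Claim \ref{free}. So $G$ is $H$-free. By \eqref{eq:join}, $\delta_\chi(H,r)-\delta_\chi(H)\ge\delta/(3q^2)\ge r^{-c}$ for large $r$.
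\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Let $G$ be an $n$-vertex $C_{2k+1}$-free graph with $\delta(G)\ge\alpha n$, and let $j=\lfloor(k+3)/5\rfloor$. It suffices to show that $\chi(G)\le4k^2\alpha^{-1/j}$.

Every ball of radius $k$ in $G$ is $4k$-colorable, by the following argument from \cite{EFRS}. Order a level of depth at most $k$ in a breadth-first search tree so that the descendants of each vertex are consecutive. Suppose that this level contains an increasing path with $2k-1$ edges. Let the last common ancestor $w$ of its vertices lie $g\le k$ levels above it. Some edge of the path joins descendants of different children of $w$. A subpath with $2k+1-2g$ edges through that edge closes to a $C_{2k+1}$ through $w$, a contradiction. So each level is $(2k-1)$-colorable, and two palettes suffice for the ball.

Let $R$ be a maximal set of vertices with pairwise disjoint neighborhoods. Then $|R|\le1/\alpha$, and every vertex is within distance $2$ of $R$. We grow balls as in \cite{KST}. Let $R'\subseteq R$ have $m\ge1$ elements. Pick $v\in R'$, and let $B_i$ be the set of elements of $R'$ within distance $i$ of $v$ in $G$. Some $i\in\{0,5,\dots,5j-5\}$ satisfies $|B_{i+5}|\le m^{1/j}|B_i|$. Keep $B_i$, and repeat with $R'\setminus B_{i+5}$ until nothing is left.

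The kept sets contain at least $m^{1-1/j}$ elements in total and are pairwise at distance at least $6$. Each lies in a ball of radius $5j-5\le k-2$. So all vertices within distance $2$ of them can be colored with $4k$ colors. Start with $R'=R$, and repeat this round with new colors on the elements not yet kept. Since $(m-m^{1-1/j})^{1/j}\le m^{1/j}-1/j$, at most $j\alpha^{-1/j}$ rounds are needed.
\end{proof}

\section*{Remarks}

The exponent $C(H)$ given by our proof is large, and we have not tried to optimize it. By Theorem \ref{sharp}(ii), it must depend on more than $\chi(H)$. For the graphs in Theorem \ref{thm:ABGKM}(iii), it is natural to ask whether $\delta_\chi(H,r)-\delta_\chi(H)=r^{-c(H)+o(1)}$ for some constant $c(H)$, and how this constant depends on $H$. We do not know the answer even for $C_7$. For the graphs in Theorem \ref{thm:ABGKM}(ii), we have proved only an upper bound, and we do not claim that it has the right order. For cliques it does not, since their profile is eventually constant \cite{BT,GL,Nik}.

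\end{document}
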